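\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\head}{\operatorname{h}}
\newcommand{\tail}{\operatorname{t}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
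\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Young}{\operatorname{Young}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}

\title{Quiver Flag Varieties and Tilting Bundles: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Craw's theorem that products of Schur powers of the tautological bundles on a quiver flag variety form a tilting bundle. Higher extensions vanish by the K\"unneth formula and one application of the Leibniz rule. Generation holds because each point is the only zero of a section of one fixed sum of tautological bundles. The proof uses neither the tower of Grassmann bundles, the Borel--Weil--Bott theorem, the Littlewood--Richardson rule nor a resolution of the diagonal. Kapranov's theorems for Grassmannians and flag varieties are not assumed, and follow as special cases.
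\end{abstract}

\maketitle

\section{Introduction}
The line bundles $\sO,\sO(1),\dots,\sO(n)$ form a full, strongly exceptional sequence on $\mathbb{P}^n$, as Beilinson~\cite{Beilinson} discovered. Two elementary facts account for this: the bundle $\sO(d)$ has no higher cohomology for $d\geq -n$, and every point is cut out by $n$ linear forms. Kapranov~\cite{Kapranov1,Kapranov2} extended the theorem to Grassmannians and flag varieties of type $A$, and Craw~\cite{Craw} extended it to quiver flag varieties. The aim of this paper is to show that the two elementary facts extend too, and that each can be proved directly.

Consider a finite acyclic quiver $Q$ with vertices $0,1,\dots,\rho$ whose only source is $0$. Number the vertices so that the tail and head of each arrow $a$ satisfy $\tail(a)<\head(a)$. Fix positive integers $\underline{r}=(r_0,\dots,r_\rho)$ with $r_0=1$, and put $\vartheta=(-\sum_{i\geq 1}r_i,1,\dots,1)$. The \emph{quiver flag variety} $X=\mathcal{M}_\vartheta(Q,\underline{r})$ parametrises $\vartheta$-stable representations of dimension vector $\underline{r}$. It carries tautological bundles $\sW_i$ of rank $r_i$, with $\sW_0=\sO_X$. For $i\geq 1$ set
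\[
s_i:=\sum_{\head(a)=i}r_{\tail(a)}\qquad\text{and}\qquad c_i:=s_i-r_i.
\]
Write $\Young(c,r)$ for the set of partitions with at most $r$ parts, each of size at most $c$. To each $\lambda=(\lambda_1,\dots,\lambda_\rho)$ in $\Lambda:=\prod_{i=1}^\rho\Young(c_i,r_i)$ we attach a bundle and an integer,
\[
\Sch^\lambda\sW:=\Sch^{\lambda_1}\sW_1\otimes\dots\otimes\Sch^{\lambda_\rho}\sW_\rho
\qquad\text{and}\qquad
d(\lambda):=\sum_{i=1}^\rho i\,\vert\lambda_i\vert .
\]

\begin{theorem}[{Craw~\cite[Theorems~1.2 and 4.5]{Craw}}]
\label{thm:main}
Let $X$ be a nonempty quiver flag variety over an algebraically closed field $\kk$ of characteristic zero. The bundles $\Sch^\lambda\sW$ for $\lambda\in\Lambda$, listed so that $d(\lambda)$ is nondecreasing, form a full, strongly exceptional sequence. Consequently $\sT:=\bigoplus_{\lambda\in\Lambda}\Sch^\lambda\sW$ is a tilting bundle, and
\[
\RHom(\sT,-)\colon D^b(\coh(X))\longrightarrow D^b(\operatorname{mod}(A))
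\]
is an exact equivalence, where $\operatorname{mod}(A)$ denotes finitely generated right modules over $A=\End(\sT)$.
\end{theorem}

\noindent The characteristic is not specified in \cite{Craw}, but the description there of Schur powers and their tensor products presupposes that it is zero. Without a hypothesis on the characteristic the statement is false, see Remark~\ref{rem:char}. We do not need the assumption $s_i>r_i$ made in \cite{Craw}.

\medskip

The original proof is an induction along a tower of Grassmann bundles. For vanishing, it pushes Schur powers down each step using Kapranov's cohomology calculation, which rests on the Borel--Weil--Bott theorem, and then decomposes the result by two Littlewood--Richardson rules. For generation, it invokes Orlov's relative form \cite{Orlov} of Kapranov's theorem, which rests on a resolution of the diagonal and the Cauchy formula. These remain the standard tools even for one Grassmannian, see the survey of Fonarev~\cite{Fonarev}. The characteristic-free treatment of Grassmannians by Buchweitz--Leuschke--Van den Bergh~\cite{BLV} trades Bott's theorem for Kempf vanishing, and keeps the Littlewood--Richardson rule, the diagonal and the Cauchy formula.

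We replace all of this by two lemmas. Lemma~\ref{lem:minors} bounds the weights in the cohomology of the space of full rank matrices, and is proved by differentiating minors one row at a time. Lemma~\ref{lem:point} cuts out any point of $X$ by a section of $\bigoplus_i\sW_i^{\oplus c_i}$, and is linear algebra. Beyond textbook material, we quote only King's construction of $X$ and the Baer--Bondal theorem that turns a full, strongly exceptional sequence into an equivalence. Both are also used in \cite{Craw}.

Several of the ideas have antecedents. Computing cohomology on a quotient from that of the stable locus is familiar in toric geometry \cite{EMS}. Our Proposition~\ref{prop:vanishing} is a statement of the same type as Teleman's quantization theorem \cite{Teleman}, which is applied to quiver moduli in \cite{BBFPR}. Lemma~\ref{lem:minors} can be read off from the local cohomology of maximal minors, which Raicu--Weyman--Witt~\cite{RWW} computed using Bott's theorem. The identity by which we prove it is a row-by-row form of the classical Cayley--Capelli identity \cite{HoweUmeda}; compare the use of that identity for the $b$-function of maximal minors in \cite{LRWW}, and the vanishing of invariants of unstably supported $D$-modules in \cite{McGertyNevins}. Lemma~\ref{lem:point} is a set-theoretic form of the point property of Pragacz--Srinivas--Pati~\cite{PSP}. It uses the path spaces from Reineke's description \cite{Reineke} of framed quiver moduli, and on a Grassmannian the section is a slice of the one defining the diagonal. Testing fullness by Koszul complexes is a known device, see Kuznetsov~\cite{Kuznetsov}, and products of exterior powers appear as generators in \cite{BLV}. What is offered here is the resulting direct proof, which relies on none of the results cited in this paragraph.

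The paper is organised as follows. Section~\ref{sec:two} recalls the quotient construction of $X$, and Section~\ref{sec:three} proves the vanishing result. Section~\ref{sec:four} proves generation and completes the proof of Theorem~\ref{thm:main}.

\medskip

\noindent\textbf{Notation and conventions:} The field $\kk$ is algebraically closed, and has characteristic zero except in Remark~\ref{rem:char}. Points are closed points, and $\sE(x)$ is the fibre of a bundle $\sE$ at $x$. We write $H^*$ for the direct sum of all cohomology groups. Modules over algebraic groups are rational, so they are unions of finite dimensional submodules. Weights of $\GL(r)$ are elements of $\ZZ^r$. We use complete reducibility and the classification of irreducible modules by highest weights, including the fact that each weight of the irreducible module $\Sch^\mu\kk^r$ has all its entries between $\mu_r$ and $\mu_1$.

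\section{The quotient construction}
\label{sec:two}
This section fixes notation and presents $X$ as the quotient of a product of spaces of full rank matrices. The material is standard, compare \cite[\S2]{Craw}.

Set $W_i=\kk^{r_i}$. For $i\geq 1$ define
\[
F_i:=\bigoplus_{\head(a)=i}W_{\tail(a)},\qquad R_i:=\Hom(F_i,W_i),\qquad U_i:=\{w_i\in R_i : w_i\text{ is surjective}\}.
\]
Note that $F_i$ has dimension $s_i$ and involves only the spaces $W_j$ with $j<i$. A representation of $Q$ on the spaces $W_i$ is a point $(w_i)$ of $R:=\prod_{i\geq 1}R_i$, on which $G:=\prod_{i\geq 1}\GL(W_i)$ acts by change of basis. The representation is $\vartheta$-semistable if $\vartheta(W'):=\sum_i\vartheta_i\dim W_i'\geq 0$ for all nonzero proper subrepresentations $W'$, and $\vartheta$-stable if these inequalities are strict.

\begin{lemma}
\label{lem:stable}
The $\vartheta$-stable and $\vartheta$-semistable loci in $R$ both equal $U:=U_1\times\dots\times U_\rho$.
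\end{lemma}
\begin{proof}
We have $\vartheta(W')=\dim W'$ if $W_0'=0$, and $\vartheta(W')=-\operatorname{codim}W'$ otherwise. Both conditions therefore say that no proper subrepresentation contains $W_0$. If every $w_i$ is surjective, a subrepresentation containing $W_0$ contains $W_1,W_2,\dots$ in turn. If some $w_i$ is not, replacing $W_i$ by the image of $w_i$ gives a proper subrepresentation containing $W_0$.
\end{proof}

King~\cite[\S\S4--5]{King} proved that if the quiver is acyclic, the dimension vector is indivisible and semistability implies stability, then the stable representations have a smooth projective fine moduli space. This is our $X$, with the universal family normalised by $\sW_0=\sO_X$. Its points are the isomorphism classes of stable representations. We assume that $X$ is nonempty, which by Lemma~\ref{lem:stable} means that every $c_i\geq 0$.

A point of $U$ is a point of $X$ together with bases for the fibres of $\sW_1,\dots,\sW_\rho$, so $U\to X$ is the principal $G$-bundle of frames. A finite dimensional $G$-module $M$ thus gives a vector bundle $\widetilde{M}=U\times^GM$ on $X$. The module $W_i$ gives $\sW_i$, and the irreducible module $\Sch^\lambda W:=\bigotimes_i\Sch^{\lambda_i}W_i$ gives $\Sch^\lambda\sW$. Since $U\to X$ is affine and taking $G$-invariants is exact,
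\begin{equation}
\label{eqn:invariants}
H^q(X,\widetilde{M})=\big(H^q(U,\sO_U)\otimes M\big)^G\qquad\text{for all }q.
\end{equation}

\section{Vanishing from the Leibniz rule}
\label{sec:three}
We now show that $U$ may be replaced by the affine space $R$ in \eqref{eqn:invariants} when the weights of $M$ are not too negative. We begin with a single matrix.

\begin{lemma}
\label{lem:minors}
For $r\leq s$, let $S$ be the coordinate ring of the space of $r\times s$ matrices, on which $\GL(r)$ acts by left multiplication. Let $V$ be the open set of matrices of rank $r$, and put $N:=H^*(V,\sO_V)/S$. If every weight of a $\GL(r)$-module $M$ has all entries at least $r-s$, then $(N\otimes M)^{\GL(r)}=0$.
\end{lemma}
\begin{proof}
Write $z_{ib}$ for the matrix entries and $\partial_{ib}=\partial/\partial z_{ib}$. Cover $V$ by the affine open sets on which a maximal minor is nonzero. Then $N$ is the total cohomology of the augmented \v{C}ech complex $0\to S\to\check{C}^0\to\check{C}^1\to\cdots$. Its terms are sums of localisations of $S$ at products of maximal minors, so $S$, the derivations $\partial_{ib}$ and $\GL(r)$ all act on $N$. The $(j,i)$ matrix unit in the Lie algebra of $\GL(r)$ acts as $-E_{ij}$, where
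\[
E_{ij}:=\sum_{b=1}^s z_{ib}\partial_{jb}.
\]
The complex becomes exact on inverting any maximal minor $\Delta$, so each element of $N$ is killed by a power of $\Delta$.

A nonzero invariant in $N\otimes M$ gives a nonzero equivariant map to $N$ from the dual of a finite dimensional submodule of $M$. A lowest weight vector $m\neq 0$ in the image has weight $-\nu$ for some weight $\nu$ of $M$, so
\begin{equation}
\label{eqn:weight}
E_{ij}m=0\ \text{ for }i<j,\qquad E_{jj}m=\nu_jm,\qquad \nu_j\geq r-s.
\end{equation}
Since $E_{ij}\Delta=\delta_{ij}\Delta$, multiplying $m$ by a maximal minor preserves \eqref{eqn:weight}, with each $\nu_j$ raised by one. All sufficiently long products of maximal minors kill $m$. After multiplying by a longest product that does not, we may assume that every maximal minor kills $m$.

Let $e_1,\dots,e_s$ be the standard basis of $\kk^s$, and let $\iota_b$ be contraction with $e_b^*$ on $\bw\kk^s$. Consider the rows $z_j=\sum_b z_{jb}e_b$ and their products
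\[
\omega_j:=z_j\wedge\dots\wedge z_1\in\bw^j\kk^s\otimes S,\qquad \omega_0:=1.
\]
We have $\partial_{jb}\omega_j=e_b\wedge\omega_{j-1}$, and $\sum_b\iota_b(e_b\wedge-)$ is multiplication by $s-j+1$ on $\bw^{j-1}\kk^s$. The Leibniz rule and \eqref{eqn:weight} therefore give, in $\bw\kk^s\otimes N$,
\begin{align*}
\sum_b\iota_b\partial_{jb}(\omega_jm)
&=\sum_b\iota_b(e_b\wedge\omega_{j-1})\,m+\sum_b\iota_b(\omega_j)\,\partial_{jb}m\\
&=(s-j+1)\,\omega_{j-1}m+\sum_{i\leq j}(-1)^{j-i}\,(z_j\wedge\dots\wedge\widehat{z_i}\wedge\dots\wedge z_1)\,E_{ij}m\\
&=(s-j+1+\nu_j)\,\omega_{j-1}m.
\end{align*}
For $1\leq j\leq r$ the last coefficient is at least $r-j+1>0$, so $\omega_jm=0$ implies $\omega_{j-1}m=0$. But $\omega_rm=0$, because the coefficients of $\omega_r$ are the maximal minors up to sign. Hence $m=\omega_0m=0$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:vanishing}
Let $M$ be a finite dimensional $G$-module such that, for each $i\geq 1$, every weight of $\GL(W_i)$ on $M$ has all entries at least $-c_i$. Then
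\[
H^0(X,\widetilde{M})=(\kk[R]\otimes M)^G\qquad\text{and}\qquad H^q(X,\widetilde{M})=0\ \text{ for }q>0.
\]
\end{proposition}
\begin{proof}
Put $S_i=\kk[R_i]=\Sym(F_i\otimes W_i^*)$ and $H_i=H^*(U_i,\sO_{U_i})$. The K\"unneth formula gives $H^*(U,\sO_U)=H_1\otimes\dots\otimes H_\rho$ as $G$-modules. This contains $\kk[R]=S_1\otimes\dots\otimes S_\rho$, which lies in cohomological degree zero. Enlarging $S_i$ to $H_i$ for $i=1,\dots,\rho$ in turn gives a chain of $G$-modules from $\kk[R]\otimes M$ to $H^*(U,\sO_U)\otimes M$ whose $i$th quotient is
\[
(H_1\otimes\dots\otimes H_{i-1})\otimes(H_i/S_i)\otimes(S_{i+1}\otimes\dots\otimes S_\rho\otimes M).
\]
The group $\GL(W_i)$ acts trivially on $F_i$ and on the first bracket. Its weights on $S_j$ for $j>i$ have nonnegative entries, since it acts only through the copies of $W_i$ in $F_j$. Its weights on the last bracket therefore have entries at least $-c_i=r_i-s_i$. By Lemma~\ref{lem:minors}, the $i$th quotient has no nonzero $\GL(W_i)$-invariants. Thus every $G$-invariant in $H^*(U,\sO_U)\otimes M$ lies in $\kk[R]\otimes M$, and \eqref{eqn:invariants} gives the result.
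\end{proof}

\begin{example}
For $r=1$, the calculation in Lemma~\ref{lem:minors} is Euler's identity $\sum_b\partial_b(z_bm)=(s+\deg m)m$. It shows that $\sO(d)$ has no higher cohomology on $\mathbb{P}^{s-1}$ when $d>-s$.
\end{example}

\section{A tilting bundle from the equations of a point}
\label{sec:four}
This section proves generation and deduces the main theorem. We work with the bundle
\[
\sE:=\sW_1^{\oplus c_1}\oplus\dots\oplus\sW_\rho^{\oplus c_\rho}.
\]

\begin{lemma}
\label{lem:point}
For each point $x\in X$, there is a section of $\sE$ that vanishes at $x$ and at no other point.
\end{lemma}
\begin{proof}
Put $\sF_i=\bigoplus_{\head(a)=i}\sW_{\tail(a)}$ and let $w_i\colon\sF_i\to\sW_i$ be the tautological surjection. Starting from $P_0=\kk$ and $p_0=\id_{\sO_X}$, define inductively the vector spaces $P_i=\bigoplus_{\head(a)=i}P_{\tail(a)}$ and the surjections
\[
f_i:=\bigoplus_{\head(a)=i}p_{\tail(a)}\colon P_i\otimes\sO_X\longrightarrow\sF_i,
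\qquad
p_i:=w_if_i\colon P_i\otimes\sO_X\longrightarrow\sW_i.
\]
(Thus $P_i$ is spanned by the paths from $0$ to $i$.) For each $i\geq 1$, choose $c_i$ vectors $v_{ib}\in P_i$ whose images under $f_i(x)$ form a basis of $\Ker w_i(x)$. The sections $p_i(v_{ib})$ together form a section of $\sE$ that vanishes at $x$.

Suppose that it vanishes at $y$. We construct isomorphisms $\phi_i\colon\sW_i(x)\to\sW_i(y)$ satisfying $\phi_ip_i(x)=p_i(y)$, beginning with $\phi_0=\id$. Given $\phi_j$ for $j<i$, the isomorphism $\Phi_i:=\bigoplus_{\head(a)=i}\phi_{\tail(a)}$ from $\sF_i(x)$ to $\sF_i(y)$ satisfies $\Phi_if_i(x)=f_i(y)$. Hence
\[
w_i(y)\Phi_if_i(x)v_{ib}=p_i(y)v_{ib}=0,
\]
so the surjection $w_i(y)\Phi_i$ kills $\Ker w_i(x)$. It therefore factors as
\begin{equation}
\label{eqn:iso}
w_i(y)\Phi_i=\phi_iw_i(x),
\end{equation}
where $\phi_i$ is a surjection between spaces of dimension $r_i$, and so an isomorphism. Composing \eqref{eqn:iso} with $f_i(x)$ gives $\phi_ip_i(x)=p_i(y)$, as required. The equations \eqref{eqn:iso} say that $(\phi_i)$ is an isomorphism of representations of $Q$, so $y=x$.
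\end{proof}

\begin{proposition}
\label{prop:generation}
If $C\in D^b(\coh(X))$ satisfies $\RHom(\Sch^\lambda\sW,C)=0$ for all $\lambda\in\Lambda$, then $C=0$.
\end{proposition}
\begin{proof}
The exterior algebra $\bw\sE$ is the bundle associated to $\bigotimes_i(\bw W_i)^{\otimes c_i}$. The weights of $\bw W_i$ have entries $0$ and $1$, so the weights of $\GL(W_i)$ on this module have entries between $0$ and $c_i$. Its irreducible summands are thus of the form $\Sch^\lambda W$ with $\lambda\in\Lambda$, and hence $\RHom(\bw^q\sE,C)=0$ for all $q$.

Suppose that $C\neq 0$. Let $\sH^n(C)$ be its top nonzero cohomology sheaf, and choose a point $x$ in the support of $\sH^n(C)$. Let $K$ be the Koszul complex of the section from Lemma~\ref{lem:point}, with $\bw^q\sE^\vee$ in degree $-q$. Filtering $K$ by its terms shows that the hypercohomology $H^*(X,K\otimes C)$ is zero.

On the other hand, $K$ is locally contractible away from $x$. The cohomology sheaves of $K\otimes C$ are therefore supported at $x$ and have no higher cohomology, which gives
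\[
H^n(X,K\otimes C)=H^0\big(X,\sH^n(K\otimes C)\big)=\big(\sH^0(K)\otimes\sH^n(C)\big)_x.
\]
As the section vanishes at $x$, this stalk surjects onto $\kk(x)\otimes\sH^n(C)_x$, which is nonzero by Nakayama's lemma. This is a contradiction.
\end{proof}

Recall that a sequence of vector bundles $(\sT_1,\dots,\sT_\ell)$ is \emph{strongly exceptional} if $\Ext^q(\sT_i,\sT_j)=0$ for $q>0$ and all $i,j$, if $\End(\sT_i)=\kk$ for all $i$, and if $\Hom(\sT_j,\sT_i)=0$ for $j>i$. It is \emph{full} if it generates $D^b(\coh(X))$ as a triangulated category. The theorem of Baer~\cite{Baer} and Bondal~\cite[Theorem~6.2]{Bondal} states that, on a smooth projective variety, the direct sum $\sT$ of a full, strongly exceptional sequence of vector bundles is a tilting bundle, and that $\RHom(\sT,-)$ is an exact equivalence onto $D^b(\operatorname{mod}(\End(\sT)))$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
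For $\lambda,\mu\in\Lambda$, put $M=\Hom_\kk(\Sch^\lambda W,\Sch^\mu W)$. The weights of $\GL(W_i)$ on $\Sch^\lambda W$ and $\Sch^\mu W$ have entries between $0$ and $c_i$, so those on $M$ have entries at least $-c_i$. Proposition~\ref{prop:vanishing} gives
\[
\Ext^q(\Sch^\lambda\sW,\Sch^\mu\sW)=0\ \text{ for }q>0,\qquad
\Hom(\Sch^\lambda\sW,\Sch^\mu\sW)=(\kk[R]\otimes M)^G.
\]
The one-parameter subgroup $u\mapsto(u^i\id_{W_i})_i$ of $G$ acts on $M$ with weight $d(\mu)-d(\lambda)$, and on the coordinates of $R$ belonging to an arrow $a$ with weight $\tail(a)-\head(a)<0$. If $d(\mu)\leq d(\lambda)$, only the constants in $\kk[R]$ can contribute to the invariants. In that case $\Hom(\Sch^\lambda\sW,\Sch^\mu\sW)=M^G$, which by Schur's lemma is $\kk$ if $\lambda=\mu$ and zero otherwise. The sequence is therefore strongly exceptional; denote it by $(\sT_1,\dots,\sT_\ell)$.

Fullness follows by the usual mutation argument \cite{Bondal}. Given an object $C_\ell$ of $D^b(\coh(X))$, let $C_{j-1}$ be the cone of the evaluation map $\RHom(\sT_j,C_j)\otimes\sT_j\to C_j$ for $j=\ell,\dots,1$. Since the sequence is exceptional, descending induction gives $\RHom(\sT_i,C_{j-1})=0$ for all $i\geq j$. Proposition~\ref{prop:generation} shows that $C_0=0$, so $C_\ell$ lies in the triangulated subcategory generated by $\sT_1,\dots,\sT_\ell$. The Baer--Bondal theorem gives the remaining assertions.
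\end{proof}

\begin{remark}
\label{rem:char}
We conclude with two comments on the ground field.
\begin{enumerate}
\item[(i)] Theorem~\ref{thm:main} fails for $X=\Gr(\kk^4,2)$ in characteristic two, as observed in \cite[\S1]{BLV}. Indeed, put $W=W_1$ and let $L\subset\Sym^2W$ be the span of the squares, which is the irreducible module of highest weight $(2,0)$. Neither of the sequences of $G$-modules
\[
0\to\bw^2W\to W\otimes W\to\Sym^2W\to 0,\qquad 0\to L\to\Sym^2W\to\bw^2W\to 0
\]
splits. A splitting of the associated bundles would be an equivariant matrix-valued function on $U$. It would extend to $R$ because $R\setminus U$ has codimension three, and it would be constant because it is invariant under scaling, so it would split the modules. Hence $\Ext^1(\sT,\sT)\neq 0$, whether $\Sch^{(2,0)}W$ is taken to mean $\Sym^2W$ or $L$.
\item[(ii)] In the toric case $\underline{r}=(1,\dots,1)$, the proof above applies in every characteristic. The group $G$ is then a torus, so its modules are completely reducible. Lemma~\ref{lem:minors} holds because $N$ has a basis of Laurent monomials in $s$ variables with all exponents negative.
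\end{enumerate}
\end{remark}

\end{document}
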